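\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\NN{\mathbb{N}}
\newcommand\RR{\mathbb{R}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\HH{\mathcal{H}}
\newcommand\qq{\mathbf{q}}
\newcommand\xx{\mathbf{x}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Random subsets of self-similar sets: a short proof]
{A short proof of the dimension formula for random subsets of self-similar
sets generated by branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 28A78, 28A80; Secondary: 60J80}

\begin{abstract}
Label the edges of the $M$-ary tree independently with the maps of a
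self-similar iterated function system on $\RR^d$ that satisfies the open set
condition. The infinite paths from the root then code a random subset $F$ of
the attractor. Allaart and Streck determined the almost sure Hausdorff and
box-counting dimensions of $F$. We give a short, self-contained proof of their
theorem in its full generality. The upper bound is a union bound, and the lower
bound comes from a count of pairs of paths and the strong law of large numbers.
One argument covers all three regimes of the theorem, and no dimension theorem
for random fractals or random measures is used.
\end{abstract}

\keywords{Self-similar set, Random fractal, Hausdorff dimension, Branching
random walk, Second moment method}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Allaart and Streck \cite{AS} on
the dimension of the random set coded by a randomly labeled tree.

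Let $f_1,\dots,f_N$ be contracting similarities of $\RR^d$ that satisfy the open
set condition, with ratios $r_1,\dots,r_N$ and attractor $\Lambda$. Give each
edge of the rooted $M$-ary tree the label $i$ with probability $p_i$,
independently of the other edges. The labels along an infinite path from the
root form the address of a point of $\Lambda$, and $F$ is the set of all these
points. The difficulty in finding the dimension of $F$ is that many paths may
carry the same labels, so that the pieces of $F$ can overlap heavily.

The answer is easiest to state when all the ratios agree.

\begin{theorem} \label{thm:homogeneous}
If $r_1=\dots=r_N=r$, then almost surely
\[
\dim_H F=\dim_B F=\min_{0\leq t\leq 1}\frac{\log\sum_{i=1}^N(Mp_i)^t}{-\log r}.
\]
\end{theorem}

For general ratios the dimension is again a minimum over $t\in[0,1]$. The three
regimes found in \cite{AS} correspond to a minimum at $t=0$, at $t=1$, or at an
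interior point.

The proof in \cite{AS} has four parts. It reduces the problem to an expected
count, by embedding random recursive constructions in $F$ and applying the
theorem of Mauldin and Williams \cite{MW}. It bounds this count from above by
Stirling's formula. It bounds the count from below by building a family of
evenly mixed words and following a nonlinear recursion through their blocks.
Finally, it solves the resulting optimization problem with Lagrange multipliers.
We need none of these steps. We choose the right $t$ at the outset, by the
intermediate value theorem, and then bound the Hausdorff measure of $F$ directly
with one second moment estimate.

\subsection{Connections with the literature}

The model is due to Allaart and Jones \cite{AJ}, who found the sharp upper bound
for homogeneous systems on the line. The general result is that of \cite{AS}.
The function $g$ used below already occurs there, in the solution of the
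optimization problem, and our probability vector $\qq$ is a multiple of the
maximizer found there. Our upper bound uses the same cover and the same union
bound as \cite{AS}.

A formula of the shape in Theorem \ref{thm:homogeneous} was obtained much
earlier for the coordinate projections of random Cantor sets, by Dekking and
Grimmett \cite{DG} and Falconer \cite{Falconer}. The use of the inequality
$\min\{1,m\}\leq m^t$ for the upper bound is familiar from that setting.
Falconer's lower bound passes to statistically self-similar subsets, and Barral
and Feng \cite{BF} gave another proof by computing the dimensions of projected
Mandelbrot measures. These results concern a single contraction ratio. A minimum
over $[0,1]$ also appears in the transience criterion of Lyons and Pemantle
\cite{LP} for random walks in random environments on trees.

The tools in our lower bound are classical. It combines Frostman's energy method
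with the weighted second moment method on trees, for which see Evans
\cite{Evans}, Lyons \cite{Lyons} and the survey \cite{Pemantle}. The sum of
reciprocal means $R_u$ is the kind of quantity that appears in Agresti's bounds
\cite{Agresti} for branching processes in varying environments. The volume
argument in Lemma \ref{lem:cut} is the usual one for the open set condition
\cite{Hutchinson}, and Lemma \ref{lem:zero-one} is the usual zero-one law for
branching processes. Our contribution is the observation that, with the right
weights, these tools prove the whole theorem at once. All the estimates we need
are proved below.

\section{Definitions and statements of main results} \label{sec:results}

Fix integers $M,N\geq 2$ and a probability vector $(p_1,\dots,p_N)$ with
positive entries, and put
\[
m_i:=Mp_i.
\]
Let $f_1,\dots,f_N$ be similarities of $\RR^d$ with ratios $r_i\in(0,1)$ and
attractor $\Lambda$. Write $r_{\min}$ and $r_{\max}$ for the smallest and
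largest ratio. We assume the open set condition: for some non-empty bounded open
set $U$, the sets $f_i(U)$ are pairwise disjoint subsets of $U$.

For a word $u=u_1\dots u_n$ over $\{1,\dots,N\}$ we write $|u|=n$ and
$f_u=f_{u_1}\circ\dots\circ f_{u_n}$. For any vector $(a_1,\dots,a_N)$ we write
$a_u=a_{u_1}\cdots a_{u_n}$, the empty product being $1$. The notation
$v\preceq u$ means that $v$ is a finite prefix of $u$, possibly empty or equal
to $u$. The longest common prefix of $u$ and $w$ is $u\wedge w$. A sequence
$\xi\in\Sigma:=\{1,\dots,N\}^{\NN}$ has prefixes $\xi|k=\xi_1\dots\xi_k$, and it
codes the point $\pi(\xi):=\lim_k f_{\xi|k}(0)$, which lies in $f_v(\Lambda)$
for every $v\preceq\xi$.

Consider the rooted tree in which each vertex has $M$ children. Its edges carry
independent labels $\omega(e)$ with $\PP(\omega(e)=i)=p_i$. All paths start at
the root. Define
\[
F:=\{\pi(\xi):\ \xi\text{ is the label sequence of an infinite path}\}.
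\]
This set is compact, being a continuous image of the space of infinite paths.
Let $Z_u$ be the number of paths of length $|u|$ that are labeled $u$. Then
$\EE Z_u=M^{|u|}p_u=m_u$.

For $t\in\RR$, let $g(t)$ be the unique real number such that
\begin{equation} \label{eq:g}
\sum_{i=1}^N r_i^{g(t)}m_i^t=1.
\end{equation}
The function $g$ is continuous by the implicit function theorem. It is positive
on $[0,1]$, because $\sum_i m_i^t=M^t\sum_i p_i^t>1$ there. The values
$s_0:=g(0)$ and $\tilde s:=g(1)$ are the solutions of
\[
\sum_i r_i^{s_0}=1 \qquad\text{and}\qquad \sum_i p_ir_i^{\tilde s}=\frac1M .
\]
For $\xx\in[0,\infty)^N$, with the convention $0\log 0=0$, put
\begin{gather*}
\psi(\xx):=\sum_i x_i\Big(\log\sum_j x_j-\log x_i\Big),\\
\phi(\xx):=\sum_i x_i\log m_i,\qquad h(\xx):=-\sum_i x_i\log r_i.
\end{gather*}
The next two theorems are \cite[Theorems 2.1 and 2.2]{AS}, with the expression
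$\min g$ added to the first.

\begin{theorem} \label{thm:variational}
Almost surely,
\begin{align*}
\dim_H F=\dim_B F&=\min_{0\leq t\leq 1}g(t)\\
&=\max\big\{\psi(\xx)+\min\{0,\phi(\xx)\}:\ \xx\in[0,\infty)^N,\ h(\xx)=1\big\}.
\end{align*}
\end{theorem}

\begin{theorem} \label{thm:main}
Let $s^*$ be the almost sure value of $\dim_H F=\dim_B F$.
\begin{enumerate}[(i)]
\item If $\sum_i r_i^{s_0}\log m_i\geq 0$, then $s^*=s_0$.
\item If $\sum_i p_ir_i^{\tilde s}\log m_i\leq 0$, then $s^*=\tilde s\leq s_0$.
Here $\tilde s=s_0$ exactly when $M=N$ and $p_i=1/N$ for all $i$.
\item If $\sum_i r_i^{s_0}\log m_i<0<\sum_i p_ir_i^{\tilde s}\log m_i$, then the
system
\begin{equation} \label{eq:system}
\sum_i r_i^{s}m_i^{t}=1,\qquad \sum_i r_i^{s}m_i^{t}\log m_i=0
\end{equation}
has exactly one real solution $(\hat s,\hat t)$, and $0<s^*=\hat s<s_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{AS} the set $U$ is also required to be the interior of its closure. We
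do not use this condition. It is in any case no restriction, since the interior
of $\overline U$ satisfies the open set condition whenever $U$ does.
\end{remark}

The three regimes are handled together by the following definition. Put
\[
\theta(t):=\sum_i r_i^{g(t)}m_i^t\log m_i ,
\]
and call $t\in[0,1]$ \emph{balanced} if
\begin{equation} \label{eq:balanced}
t\,\theta(t)=\min\{0,\theta(t)\}.
\end{equation}
A balanced $t$ always exists. If $\theta(0)\geq 0$, take $t=0$. If
$\theta(1)\leq 0$, take $t=1$. Otherwise the continuous function $\theta$ has a
zero in $(0,1)$, and that zero is balanced.

Section \ref{sec:sketch} explains the idea of the proof, and Section
\ref{sec:stopping} contains two standard lemmas. Section \ref{sec:upper} shows
that $g(t)$ is an upper bound for the dimension for every $t\in[0,1]$, and
Section \ref{sec:lower} shows that it is a lower bound when $t$ is balanced.
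Theorems \ref{thm:variational} and \ref{thm:main} are deduced in Section
\ref{sec:optimization}. Section \ref{sec:special} treats two special cases.

\section{Sketch of the proof} \label{sec:sketch}

This section is only motivation and is not used later. The first and second
moments of $Z_u$ give, for $0\leq t\leq 1$,
\[
\frac{1}{R_u}\leq\PP(Z_u>0)\leq m_u^t,
\qquad\text{where}\quad R_u=\sum_{v\preceq u}\frac1{m_v}.
\]
The right-hand inequality yields the upper bound $g(t)$. The words that matter
in that bound are those whose letters look independent with law
$q_i=r_i^{g(t)}m_i^t$. Along such a word, $\log m_u$ is a random walk with drift
$\theta=\theta(t)$. At length $k$, therefore, $m_u^t$ is about $e^{kt\theta}$
and $1/R_u$ is about $e^{k\min\{0,\theta\}}$. Condition \eqref{eq:balanced} says
exactly that these two rates agree, so that the union bound loses nothing on the
exponential scale.

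To reach the Hausdorff dimension, we place a mass proportional to $q_uZ_u/m_u$
on each typical word $u$. The same quantity $R$ controls the correlations
between different words, so these masses have bounded expected energy. This
rules out efficient covers of $F$.

\section{Stopping sets and covers} \label{sec:stopping}

For $0<\delta<1$, the stopping set $\Gamma(\delta)$ consists of the words $u$
with $r_u\leq\delta$ whose proper prefixes $v$ all have $r_v>\delta$. It is
finite, every $\xi\in\Sigma$ has exactly one prefix in it, and
$r_u>r_{\min}\delta$ for each $u\in\Gamma(\delta)$.

Given the labels, call a finite set $\Pi$ of words a \emph{cut} if, for all
large $n$, every word $u$ of length $n$ with $Z_u>0$ has exactly one prefix in
$\Pi$. We write $\HH^\alpha$ for $\alpha$-dimensional Hausdorff measure.

\begin{lemma} \label{lem:cut}
There is a constant $C$ such that, for every labeling and every $\alpha>0$,
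\[
\inf_{\Pi\text{ a cut}}\ \sum_{v\in\Pi}r_v^\alpha\leq C\,\HH^\alpha(F).
\]
\end{lemma}

\begin{proof}
The sets $f_v(U)$, $v\in\Gamma(\delta)$, are disjoint, and each has volume at
least $(r_{\min}\delta)^d\operatorname{vol}(U)$. Since
$\Lambda\subset\overline U$, those for which $f_v(\Lambda)$ meets a given set of
diameter $\delta$ all lie in one ball of radius $(1+\diam U)\delta$. Their
number is therefore at most a constant $C$ that depends only on $d$, $U$ and
$r_{\min}$.

As $F$ is compact, it suffices to show that each finite cover of $F$ by open
sets $V_l$ with diameters $\delta_l\in(0,1)$ gives a cut with
$\sum_{v\in\Pi}r_v^\alpha\leq C\sum_l\delta_l^\alpha$. The set
\[
\Pi:=\bigcup_l\{v\in\Gamma(\delta_l):\ f_v(\Lambda)\cap V_l\neq\emptyset\}
\]
satisfies this inequality. Let $u$ be longer than all words in $\Pi$, with
$Z_u>0$. Extend a path labeled $u$ to an infinite path, with label sequence
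$\xi$. Then $\pi(\xi)\in V_l$ for some $l$, so the prefix of $\xi$ in
$\Gamma(\delta_l)$ belongs to $\Pi$ and is a prefix of $u$. Deleting from $\Pi$
the words that have a proper prefix in $\Pi$ leaves a cut.
\end{proof}

\begin{lemma} \label{lem:zero-one}
For each $\alpha>0$, the probability $z:=\PP(\HH^\alpha(F)=0)$ is $0$ or $1$.
\end{lemma}

\begin{proof}
The event is measurable: for each $\eps>0$, the existence of a finite open cover
of $F$ with $\sum_l(\diam V_l)^\alpha<\eps$ is an open condition on $\omega$ in
the product topology. Let $e_1,\dots,e_M$ be the edges at the root. Then
$F=\bigcup_{k=1}^M f_{\omega(e_k)}(F_k)$, where the sets $F_k$ defined by the
subtrees below these edges are independent copies of $F$. Thus $F$ is
$\HH^\alpha$-null if and only if every $F_k$ is, and $z=z^M$.
\end{proof}

In the next two sections we fix $t\in[0,1]$ and write
\begin{equation} \label{eq:q}
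s:=g(t)>0,\qquad q_i:=r_i^sm_i^t,\qquad \theta:=\theta(t)=\sum_i q_i\log m_i.
\end{equation}
By \eqref{eq:g}, $\qq=(q_1,\dots,q_N)$ is a probability vector. Let $\mu$ be the
product measure $\qq^{\NN}$ on $\Sigma$. The sequences that begin with $u$ have
$\mu$-measure $q_u$, so $\sum_{u\in\Gamma(\delta)}q_u=1$.

\section{Proof of the upper bound} \label{sec:upper}

\begin{proposition} \label{prop:upper}
For each $t\in[0,1]$, almost surely $\overline{\dim}_B F\leq g(t)$.
\end{proposition}

\begin{proof}
Let $K_n$ be the number of $u\in\Gamma(e^{-n})$ with $Z_u>0$. The corresponding
sets $f_u(\Lambda)$ cover $F$ and have diameter at most $e^{-n}\diam\Lambda$.
For $u\in\Gamma(e^{-n})$,
\[
\PP(Z_u>0)\leq\min\{1,m_u\}\leq m_u^t=q_ur_u^{-s}\leq q_u\,r_{\min}^{-s}e^{ns}.
\]
Summing over $u$ gives $\EE K_n\leq r_{\min}^{-s}e^{ns}$. Hence
$\sum_n n^{-2}e^{-ns}K_n$ has finite expectation. It follows that
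$K_n=O(n^2e^{ns})$ almost surely, and so $\overline{\dim}_B F\leq s$.
\end{proof}

\section{Proof of the lower bound} \label{sec:lower}

\begin{proposition} \label{prop:lower}
If $t$ is balanced, then almost surely $\dim_H F\geq g(t)$.
\end{proposition}

\begin{proof}
Fix $0<\alpha<s$. By Lemma \ref{lem:zero-one}, it is enough to prove that
$\HH^\alpha(F)>0$ with positive probability, since we can then let $\alpha$
increase to $s$ along a sequence.

\medskip
\emph{Step 1. (Pairs of paths)} Put $R_u:=\sum_{v\preceq u}1/m_v$. For words
$u,w$ of the same length $n$, we claim that
\begin{equation} \label{eq:pairs}
\EE(Z_uZ_w)\leq m_um_wR_{u\wedge w}.
\end{equation}
There are at most $M^{2n-j}$ ordered pairs of paths of length $n$ that share
exactly $j$ edges. Such a pair can be labeled $(u,w)$ only if $u$ and $w$ have a
common prefix $v$ of length $j$, and then it is so labeled with probability
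$p_up_w/p_v$. These pairs therefore contribute at most
$M^{2n-j}p_up_w/p_v=m_um_w/m_v$ to $\EE(Z_uZ_w)$. Summing over
$v\preceq u\wedge w$ gives \eqref{eq:pairs}.

\medskip
\emph{Step 2. (Typical words)} For a finite or infinite word $u$, put
\[
S(u):=\sum_{v\preceq u}q_v\,r_v^{-\alpha}R_v.
\]
We show that $S(\xi)<\infty$ for $\mu$-almost every $\xi$. By the strong law of
large numbers, $\mu$-almost every $\xi$ satisfies
\[
\eps_k:=\max_{0\leq j\leq k}\big|\log m_{\xi|j}-j\theta\big|=o(k).
\]
Since $t$ is balanced, $tk\theta=\min\{0,k\theta\}\leq j\theta$ for
$0\leq j\leq k$. Hence $m_{\xi|k}^t/m_{\xi|j}\leq e^{2\eps_k}$ for these $j$,
and
\[
S(\xi)=\sum_{k=0}^\infty r_{\xi|k}^{s-\alpha}\sum_{j=0}^k
\frac{m_{\xi|k}^t}{m_{\xi|j}}
\leq\sum_{k=0}^\infty r_{\max}^{(s-\alpha)k}(k+1)e^{2\eps_k}<\infty.
\]
Choose $L>0$ with $\mu\{\xi:S(\xi)\leq L\}\geq 1/2$, and define the
deterministic sets
\[
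D_n:=\{u:\ |u|=n,\ S(u)\leq L\}.
\]
Since $S(\xi|n)\leq S(\xi)$, we have $\sum_{u\in D_n}q_u\geq 1/2$ for every $n$.

\medskip
\emph{Step 3. (Mass and energy)} Give each word $u\in D_n$ the random mass
$\nu(u):=q_uZ_u/(Lm_u)$, and let
\[
W_n:=\sum_{u\in D_n}\nu(u),\qquad
I_n:=\sum_{u,w\in D_n}r_{u\wedge w}^{-\alpha}\,\nu(u)\nu(w).
\]
Then $\EE W_n=L^{-1}\sum_{u\in D_n}q_u\geq 1/(2L)$. By \eqref{eq:pairs},
\[
\EE I_n\leq\frac1{L^2}\sum_{u\in D_n}q_u\sum_{|w|=n}q_w\,
r_{u\wedge w}^{-\alpha}R_{u\wedge w}
\leq\frac1{L^2}\sum_{u\in D_n}q_uS(u)\leq\EE W_n.
\]
For the middle inequality we grouped the words $w$ according to $v=u\wedge w$,
and used that the weights $q_w$ of the length-$n$ words beginning with $v$ add
up to $q_v$.

Thus $X_n:=2W_n-I_n$ satisfies $\EE X_n\geq 1/(2L)$. Also $I_n\geq W_n^2$, so
$X_n\leq 1$. Fatou's lemma, applied to $1-X_n$, shows that $X:=\limsup_n X_n$
has $\EE X\geq 1/(2L)$. In particular, $\PP(X>0)>0$.

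\medskip
\emph{Step 4. (Conclusion)} Fix the labels, let $\Pi$ be any cut, and let $n$ be
large. For $v\in\Pi$, let $y_v$ be the total mass of the words in $D_n$ that
begin with $v$. Every such word of positive mass is counted exactly once, and
$r_{u\wedge w}\leq r_v$ when $u$ and $w$ both begin with $v$. Therefore
\[
W_n=\sum_{v\in\Pi}y_v,\qquad I_n\geq\sum_{v\in\Pi}r_v^{-\alpha}y_v^2.
\]
Since $2y-y^2/a\leq a$ for all $a>0$, we get
\[
X_n\leq\sum_{v\in\Pi}\big(2y_v-r_v^{-\alpha}y_v^2\big)
\leq\sum_{v\in\Pi}r_v^\alpha.
\]
Let $n\to\infty$ and take the infimum over $\Pi$. Lemma \ref{lem:cut} gives
$X\leq C\,\HH^\alpha(F)$, so $\HH^\alpha(F)>0$ with positive probability.
\end{proof}

\section{Solving the optimization problem} \label{sec:optimization}

\begin{proof}[Proof of Theorem \ref{thm:variational}]
Let $t$ be any balanced parameter, and use the notation \eqref{eq:q}. Since
$\dim_H F\leq\underline{\dim}_B F\leq\overline{\dim}_B F$, Propositions
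\ref{prop:upper} and \ref{prop:lower} give
\begin{equation} \label{eq:dimension}
\dim_H F=\dim_B F=g(t)\qquad\text{almost surely}.
\end{equation}
Applying Proposition \ref{prop:upper} to the other points of $[0,1]$ shows that
$g(t)$ is the minimum of $g$ on that interval.

Now let $\xx\in[0,\infty)^N$ satisfy $h(\xx)=1$, and put $\sigma:=\sum_i x_i$.
From $\log y\leq y-1$ we get
\[
\psi(\xx)+t\phi(\xx)-s=\psi(\xx)+\sum_i x_i\log q_i
=\sum_{i:\,x_i>0}x_i\log\frac{\sigma q_i}{x_i}\leq 0.
\]
Hence
\[
\psi(\xx)+\min\{0,\phi(\xx)\}\leq\psi(\xx)+t\phi(\xx)\leq s.
\]
For $\xx=\qq/h(\qq)$ both inequalities are equalities: the first by
\eqref{eq:balanced}, as $\phi(\xx)=\theta/h(\qq)$, and the second because
$x_i=\sigma q_i$. So the maximum in the theorem equals $s=g(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two sums in the hypotheses are $\theta(0)$ and $\theta(1)/M$. For the strict
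inequalities and the uniqueness we use the following observation. If some
$m_i\neq 1$, then for real numbers $t'\neq t$,
\begin{equation} \label{eq:strict}
(t'-t)\,\theta(t)\geq 0\quad\Longrightarrow\quad g(t')>g(t).
\end{equation}
Indeed, $e^y>1+y$ for $y\neq 0$, so
\[
\sum_i r_i^{g(t)}m_i^{t'}=\sum_i r_i^{g(t)}m_i^t\,e^{(t'-t)\log m_i}
>1+(t'-t)\,\theta(t)\geq 1.
\]

(i) Here $t=0$ is balanced, so $s^*=s_0$ by \eqref{eq:dimension}.

(ii) Here $t=1$ is balanced, so $s^*=\tilde s$. The condition that $M=N$ and
$p_i=1/N$ for all $i$ is equivalent to $m_1=\dots=m_N=1$. If it holds, then $g$
is constant and $\tilde s=s_0$. If it fails, then \eqref{eq:strict} with $t=1$
and $t'=0$ gives $\tilde s<s_0$.

(iii) Here $\theta(0)<0<\theta(1)$, so some $m_i\neq 1$ and $\theta$ has a zero
$\hat t\in(0,1)$. This zero is balanced, so $s^*=\hat s:=g(\hat t)>0$. The real
solutions of \eqref{eq:system} are the pairs $(g(t),t)$ with $\theta(t)=0$. By
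\eqref{eq:strict}, any zero of $\theta$ is a strict global minimum point of $g$
on $\RR$. Hence $(\hat s,\hat t)$ is the only solution, and $\hat s<g(0)=s_0$.
\end{proof}

\section{Two special cases} \label{sec:special}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous}]
If all ratios equal $r$, then \eqref{eq:g} gives
$g(t)=\log\big(\sum_i m_i^t\big)/(-\log r)$. Now apply Theorem
\ref{thm:variational}.
\end{proof}

We end with a by-product of \eqref{eq:pairs} that is not needed for the main
theorems. It is a form of the familiar fact that a supercritical branching
process in a random environment can survive. It applies when $p_i=1/N$ for all
$i$ and $M>N$, and so confirms the expectation expressed in
\cite[Remark 2.6]{AS}.

\begin{proposition}
If $\sum_i r_i^{s_0}\log m_i>0$, then $\HH^{s_0}(F)>0$ almost surely.
\end{proposition}

\begin{proof}
Take $t=0$ in \eqref{eq:q}, so that $q_i=r_i^{s_0}$ and $\theta>0$. By the
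strong law of large numbers, $R_\xi:=\sum_{k\geq 0}1/m_{\xi|k}$ is finite for
$\mu$-almost every $\xi$. The Cauchy--Schwarz inequality and \eqref{eq:pairs}
give $\PP(Z_u>0)\geq m_u^2/\EE Z_u^2\geq 1/R_u$. So the variables
\[
Y_n:=\sum_{|u|=n,\ Z_u>0}q_u\leq 1
\]
satisfy $\EE Y_n\geq\int R_\xi^{-1}\,d\mu(\xi)>0$, and Fatou's lemma shows that
$\limsup_n Y_n>0$ with positive probability. For any cut $\Pi$ and all large
$n$, we have $Y_n\leq\sum_{v\in\Pi}q_v=\sum_{v\in\Pi}r_v^{s_0}$. The result
follows from Lemmas \ref{lem:cut} and \ref{lem:zero-one}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agresti}
A. Agresti, On the extinction times of varying and random environment branching
processes, \emph{J. Appl. Probab.} {\bf 12} (1975), 39--46.

\bibitem{AJ}
P. Allaart and T. Jones, Random subsets of Cantor sets generated by trees of
coin flips, \emph{J. Fractal Geom.} {\bf 12} (2025), 67--92.

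\bibitem{AS}
P. Allaart and L. Streck, The dimension of random subsets of self-similar sets
generated by branching random walk, arXiv:2506.22959 (2025).

\bibitem{BF}
J. Barral and D.-J. Feng, Projections of planar Mandelbrot random measures,
\emph{Adv. Math.} {\bf 325} (2018), 640--718; arXiv:1605.09083.

\bibitem{DG}
F. M. Dekking and G. R. Grimmett, Superbranching processes and projections of
random Cantor sets, \emph{Probab. Theory Related Fields} {\bf 78} (1988),
335--355.

\bibitem{Evans}
S. N. Evans, Polar and nonpolar sets for a tree indexed process,
\emph{Ann. Probab.} {\bf 20} (1992), 579--590.

\bibitem{Falconer}
K. J. Falconer, Projections of random Cantor sets, \emph{J. Theoret. Probab.}
{\bf 2} (1989), 65--70.

\bibitem{Hutchinson}
J. E. Hutchinson, Fractals and self similarity, \emph{Indiana Univ. Math. J.}
{\bf 30} (1981), 713--747.

\bibitem{Lyons}
R. Lyons, Random walks, capacity and percolation on trees, \emph{Ann. Probab.}
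{\bf 20} (1992), 2043--2088.

\bibitem{LP}
R. Lyons and R. Pemantle, Random walk in a random environment and first-passage
percolation on trees, \emph{Ann. Probab.} {\bf 20} (1992), 125--136.

\bibitem{MW}
R. D. Mauldin and S. C. Williams, Random recursive constructions: asymptotic
geometric and topological properties, \emph{Trans. Amer. Math. Soc.} {\bf 295}
(1986), 325--346.

\bibitem{Pemantle}
R. Pemantle, Tree-indexed processes, \emph{Statist. Sci.} {\bf 10} (1995),
200--213; arXiv:math/0404100.

\end{thebibliography}

\end{document}
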